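\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\si}{s^{-1}}
\newcommand{\vp}{\varphi}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\cc}{\mathsf c}
\newcommand{\oo}{\mathsf o}
\newcommand{\ee}{\mathsf e}

\title{An elementary approach to the canonical enriched Adams-Hilton model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hess, Parent, Scott and Tonks endowed the cobar construction $\Om C(K)$ of a
$1$-reduced simplicial set with a natural coassociative coproduct, and showed
that natural chain algebra maps $\Om C(K)\to C(GK)$ respect coproducts up to
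strong homotopy. We give a short proof that uses no operads and assumes
naturality only on $1$-reduced simplicial sets. Coassociativity is reduced to
that of the chains on an interval, and the strong homotopy comes from a
dimension count on wedges of $2$-spheres.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a $1$-reduced simplicial set. Its loop space homology can be computed
from the chains $C(GK)$ on Kan's loop group, which form a chain Hopf algebra but
are very large even when $K$ is finite. It can also be computed from the cobar
construction $\Om C(K)$ of Adams \cite{Ad}, a functorial form of the Adams-Hilton
model \cite{AH} with one generator for each nondegenerate simplex of positive
dimension. The two are linked by natural quasi-isomorphisms of chain algebras
$$\theta_K:\Om C(K)\longrightarrow C(GK),$$
of which Szczarba's \cite{Sz} is the best known. The small model does not come
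with a coproduct, however, and constructions based on it often need one that is
strictly coassociative and compatible with $\theta_K$.

In \cite{HPST} Hess, Parent, Scott and Tonks obtained such a coproduct $\psi_K$,
the \emph{Alexander-Whitney cobar diagonal}, by perturbing the Eilenberg-Zilber
contraction. Their main result has two parts. First, $\psi_K$ is strictly
coassociative \cite[Thm.~4.2]{HPST}. Second, every natural chain algebra map
$\theta_K$ is a strongly homotopy coalgebra map, with respect to $\psi_K$ or to
any other natural coassociative coproduct \cite[Thm.~4.4]{HPST}. Their proof
combines acyclic models with an operadic duality theorem. In a separate recursive
calculation they identify $\psi_K$ with the coproduct that Baues \cite{Ba} had
derived from the cubes in the cobar construction.

More is now known about one particular map. Franz \cite{F1} proved that
Szczarba's map is strictly comultiplicative. Minichiello, Rivera and Zeinalian
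\cite{MRZ} explained this by triangulating the cubes, using a map of Hinich
\cite{Hi}, and Franz \cite{F2} worked out that explanation in detail. These
results do not cover arbitrary natural maps or arbitrary natural coproducts.

In this article we prove both parts of the theorem of \cite{HPST}, each from a
single observation. For the first part, we note that Baues's formula vanishes on
every simplex occurring in the Eilenberg-Mac\,Lane homotopy. It therefore solves
the equation that defines $\psi_K$. This gives coassociativity and the comparison
with Baues's coproduct together, and no term of the perturbation series has to
be computed.

For the second part, we work with the quotients of the standard simplices by
their $1$-skeleta. These models are wedges of $2$-spheres, so they are not
acyclic. Nevertheless, their loop space homology in degree $j$ can obstruct a
natural construction only on words of simplices of total dimension $2j$. A word
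of degree $m$ in $\Om C(K)$ has total dimension at most $2m$, with equality only
for words of $2$-simplices, and on those $\theta_K$ is automatically
comultiplicative. We have not found this argument in the literature. It also
settles a point left open by the proof in \cite{HPST}: the models used there
are not $1$-reduced, so that proof needs $\theta$ and the coproduct to be natural
on all reduced simplicial sets.

After fixing notation, we carry out the dimension count in section 1 and study
the cubes in section 2. Section 3 deduces the two parts of the theorem. As in the
proof in \cite{HPST}, the strong homotopy is obtained there as a sequence of
higher homotopies. Section 4 is a complement, not used earlier, in which we show
that for $\psi_K$ the sequence can be chosen to have finitely many nonzero terms
on each element.

\subsection*{Preliminary definitions, terminology and notation}

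We work over $\Z$ with the Koszul sign rule, and write $Du=du-(-1)^{|u|}ud$ for a
homogeneous map $u$ of complexes. The letters $K$ and $L$ always denote
$1$-reduced simplicial sets, and \emph{natural} refers to the category of these.
We write $C(K)$ for the normalized chains. If $x\in K_n$ and
$0\le a_0\le\dots\le a_k\le n$, then $x_{a_0\dots a_k}$ is the $k$-simplex
obtained from $x$ by the operator $i\mapsto a_i$.

The group $(GK)_n$ is generated by symbols $\bar x$, for $x\in K_{n+1}$, subject
to $\overline{s_0y}=1$. Its operators are
$\partial_0\bar x=(\overline{\partial_0x})^{-1}\overline{\partial_1x}$,
$\partial_i\bar x=\overline{\partial_{i+1}x}$ for $i>0$, and
$s_i\bar x=\overline{s_{i+1}x}$. It models the loop space of $K$ \cite{M}. Since
$(GK)_0$ is trivial, the chain Hopf algebra $C(GK)$ is connected.

Coalgebras are coassociative and counital. If $B$ is a connected chain coalgebra,
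with positive part $B_+$ and reduced coproduct $\overline\Delta$, then $\Om B$ is
the tensor algebra on $\si B_+$ with differential $d_0+d_1$, where
$$d_0\si=-\si d,\qquad d_1\si=(\si\otimes\si)\overline\Delta .$$
For maps $u,v$ from a coalgebra to an algebra with product $\mu$, put
$u\cup v=\mu(u\otimes v)\Delta$. A \emph{twisting cochain} is a map $t$ of degree
$-1$ with $Dt=t\cup t$. Chain algebra maps out of $\Om B$ correspond to twisting
cochains on $B$ by composition with $\si$. Maps defined on $B_+$ are extended by
zero on $B_0$.

\begin{definition}
A chain map $\theta:A\to B$ of connected chain coalgebras with $\theta(1)=1$ is a
\emph{strongly homotopy coalgebra map}, or \emph{DCSH map}, if there are maps
$t_k:A_+\to(\si B_+)^{\otimes k}$ of degree $-1$ such that $t_1=\si\theta$ and
\begin{equation}\label{sh}
d_0t_k+t_kd=\sum_{i+j=k}t_i\cup t_j-d_1t_{k-1}\qquad(k\ge2).
\end{equation}
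The sequence $(t_k)$ is \emph{finite} if, for each $a$, almost all $t_k(a)$ vanish.
\end{definition}

Such sequences are the morphisms in the operadic description of \cite[\S1]{HPST}.
A finite sequence is the same thing as a chain algebra map $\Om A\to\Om B$ with
linear part $\theta$. Finiteness is automatic when $B_1=0$, which is the case in
which \cite{HPST} defines the cobar construction.

We use the Alexander-Whitney map $f:C(K\times L)\to C(K)\otimes C(L)$, the shuffle
map $\nabla$ in the other direction, and the homotopy $\vp$ of Eilenberg and
Mac\,Lane \cite{EM}. They satisfy
$$f\nabla=1,\qquad d\vp+\vp d=\nabla f-1,$$
and $\nabla$ is associative and a map of coalgebras \cite[(17.6)]{EMo}. Finally,
$$q:\Om(C(K)\otimes C(L))\longrightarrow\Om C(K)\otimes\Om C(L)$$
is the chain algebra map that sends $\si(x\otimes1)$ to $\si x\otimes1$, sends
$\si(1\otimes y)$ to $1\otimes\si y$, and kills $\si(x\otimes y)$, for $x$ and $y$
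of positive degree.

\begin{definition}
Let $F:C_+(K\times L)\to\Om(C(K)\otimes C(L))$ be the solution of
\begin{equation}\label{gm}
F=\si f-(F\cup F)\vp .
\end{equation}
The \emph{Alexander-Whitney cobar diagonal} is the algebra map
$\psi_K:\Om C(K)\to\Om C(K)\otimes\Om C(K)$ with $\psi_K(\si x)=qF(x,x)$.
\end{definition}

There are no chains of degree $1$, so $\overline\Delta\vp(z)$ involves only chains
of degree less than $|z|$. An equation of the form \eqref{gm} therefore has
exactly one solution. Sorted by word length, \eqref{gm} is the recursion of
Gugenheim and Munkholm \cite[Thm.~4.1]{GM}, with the desuspensions and their signs
absorbed into $F$. Thus $\psi_K$ is the coproduct of \cite[\S4]{HPST}.

\section{Natural homotopies without acyclic models}

In this section we prove a substitute for the theorem of acyclic models. We regard
$C_+=C_+(K)$, $A=\Om C(K)$ and $B=C(GK)$ as functors of $K$. Fix $k\ge1$ and put
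$Y=B_+^{\otimes k}$. If $X$ is a functor to chain complexes and $P$ is a functor
to abelian groups, then $\Nat(X,P)$ is the cochain complex of natural maps
$X_p\to P$.

\begin{lemma}\label{models}
Let $r\ge1$.
\begin{enumerate}
\item A natural map out of a homogeneous component of $C_+^{\otimes r}$ lifts
along any natural surjection. The same holds for $A_m$, $m\ge1$.
\item $H^p\Nat(C_+^{\otimes r},H_jY)=0$ unless $p=2j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $C_+^{\otimes r}$ is a natural retract of $C(K)^{\otimes r}$, hence
of $C(K^r)$, hence of the unnormalized chain complex $\Z[K^r]$. It suffices to
treat the latter. Let $M^n$ be the wedge of $r$ copies of
$\Delta[n]/\mathrm{sk}_1\Delta[n]$. The $n$-simplices of $K^r$ are the maps
$M^n\to K$, so by Yoneda's lemma $\Nat(\Z[K^r],P)$ is the cochain complex of the
cosimplicial abelian group $P(M^\bullet)$. This proves (1), since $A_m$ is a finite
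sum of components of the $C_+^{\otimes r}$.

The $1$-skeleton of $\Delta[n]$ is a connected graph with first Betti number
$\binom n2$, so $M^n$ has the homotopy type of a wedge of $r\binom n2$ spheres of
dimension $2$. By the Bott-Samelson theorem \cite{BS}, the Pontryagin ring
$H_*(GM^n)$ is the tensor algebra on the free abelian group $V^n=H_1(GM^n)$, of
rank $r\binom n2$. By the K\"unneth theorem, $H_jY(M^\bullet)$ is then a direct sum
of copies of the cosimplicial group $(V^\bullet)^{\otimes j}$.

Let $N$ be the normalized cochain complex of $V^\bullet$. The Dold-Kan
decomposition \cite[\S8.4]{W} reads
$V^n\cong\bigoplus_p(N^p)^{\oplus\binom np}$. Comparing ranks, we find that
$N^2=\Z^r$ and that $N^p=0$ for $p\ne2$. By the Eilenberg-Zilber theorem
\cite[\S8.5]{W}, the cochain complex of $(V^\bullet)^{\otimes j}$ is equivalent to
$N^{\otimes j}$, which is concentrated in degree $2j$.
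\end{proof}

Let $W\subset A_+$ be spanned by the words all of whose letters come from
$2$-simplices. These are the words whose length equals their degree. Note that
$dW=0$.

\begin{proposition}\label{null}
Let $u:A_+\to Y$ be a natural map of degree $i\ge0$ with $Du=0$. If $i=0$, assume
that $u(W)$ consists of boundaries. Then $u=Dh$ for a natural map $h$.
\end{proposition}

\begin{proof}
Suppose that $u$ vanishes in degrees less than $m$, and put $j=m+i$. Then $u$
sends $A_m$ to cycles and induces $\bar u:A_m\to H_jY$ with $\bar ud=0$.

We claim that $\bar u=\bar vd$ for a natural $\bar v:(A_+)_{m-1}\to H_jY$. If
$\bar u\ne0$, let $r\le m$ be the greatest word length on which it is nonzero. Since
$d_1$ raises word length, $\bar ud_0=0$ on words of length $r$. The restriction
of $\bar u$ to that length is thus a cocycle of degree $m+r$ in
$\Nat(C_+^{\otimes r},H_jY)$. Now
$$m+r\le 2m\le 2j .$$
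Equality throughout would mean that $i=0$ and that these words lie in $W$, where
$\bar u$ vanishes. So $m+r<2j$, and by Lemma \ref{models}(2) the restriction is
$\bar v_rd_0$ for some natural $\bar v_r$ on words of length $r$. Extend $\bar v_r$
by zero. Then $\bar u-\bar v_rd$ vanishes on words of length at least $r$, and it
agrees with $\bar u$ on $W$. The claim follows by descending induction on $r$.

By Lemma \ref{models}(1), we can lift $\bar v$ to a natural map $v$ with values in
cycles, and then write $u-vd=dw$ on $A_m$ with $w$ natural. Put $h_m=w+(-1)^iv$,
extended by zero outside degrees $m$ and $m-1$. Then $u-Dh_m$ vanishes in degrees
at most $m$. It still satisfies the hypotheses, because $Dh_m=dh_m$ on $W$. Repeat
this step for $m=1,2,\dots$ and take $h=\sum_mh_m$, a sum with at most two terms
in each degree.
\end{proof}

\section{Cubes in the cobar construction}

We recall here, in the form that we need, the cubical description of $\Om C(K)$
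due to Adams and Baues. We then evaluate Baues's formula on the images of $\nabla$
and $\vp$.

Let $I=C(\Delta[1])$, with initial vertex $\cc$, final vertex $\oo$ and edge $\ee$:
$$d\ee=\oo-\cc,\qquad \Delta\ee=\cc\otimes\ee+\ee\otimes\oo .$$
For $n\ge1$ let $Q_n$ be the chain coalgebra $I^{\otimes(n-1)}$. Its basis
elements, or \emph{cells}, assign a letter to each inner vertex $1,\dots,n-1$ of
an $n$-simplex. The top cell is $\ee_n=\ee\cdots\ee$.

For $x\in K_n$, put $[x]=\si x$ if $n\ge2$ and $[x]=1$ if $n=1$. The cobar
differential then reads
\begin{equation}\label{diff}
d[x]=\sum_{i=1}^{n-1}(-1)^{i-1}\bigl([\partial_ix]-[x_{0\dots i}][x_{i\dots n}]\bigr).
\end{equation}
Indeed, both sides vanish for $n\le2$, and for $n\ge3$ the products with $i=1$ and
$i=n-1$ supply the two outer faces. Define $\gamma_x:Q_n\to\Om C(K)$ on a cell as
follows: omit from $x$ the vertices marked $\oo$, cut at the vertices marked
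$\cc$, and multiply the brackets of the pieces in order. In particular
$\gamma_x(\ee_n)=[x]$.

\begin{definition}
A \emph{cube system} on $K$ in a chain algebra $R$ is a family of chain maps
$\beta_x:Q_n\to R$, for $n\ge1$ and $x\in K_n$, such that
\begin{enumerate}
\item $\beta_x(1)=1$ if $n=1$;
\item $\beta_x(u\oo v)=\beta_{\partial_ix}(uv)$ and
$\beta_x(u\cc v)=\beta_{x_{0\dots i}}(u)\,\beta_{x_{i\dots n}}(v)$ for $u\in Q_i$
and $v\in Q_{n-i}$;
\item $\beta_x(\ee_n)=0$ if $n\ge2$ and $x$ is degenerate.
\end{enumerate}
\end{definition}

\begin{lemma}\label{univ}
The $\gamma_x$ form a cube system. For any cube system $(\beta_x)$ there is a
unique chain algebra map $\beta:\Om C(K)\to R$ with $\beta\gamma_x=\beta_x$ for
all $x$.
\end{lemma}

\begin{proof}
The $\gamma_x$ clearly satisfy (1)--(3). They commute with $d$ on the top cell by
\eqref{diff}, and on the other cells by (2) and induction on $n$. Given $(\beta_x)$,
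condition (3) lets us define an algebra map by $\beta[x]=\beta_x(\ee_n)$. Then
$\beta\gamma_x=\beta_x$ by (1), (2) and induction. Hence $\beta$ commutes with $d$
on the generators $\gamma_x(\ee_n)$.
\end{proof}

For $(x,y)\in(K\times L)_n$ with $n\ge2$, put
$E(x,y)=(\gamma_x\otimes\gamma_y)\Delta\ee_n$. Each inner vertex contributes
$\cc\otimes\ee$ or $\ee\otimes\oo$, so
\begin{equation}\label{baues}
E(x,y)=\sum_{0=a_0<\dots<a_m=n}\pm\,
[x_{a_0\dots a_1}]\cdots[x_{a_{m-1}\dots a_m}]\otimes[y_{a_0a_1\dots a_m}].
\end{equation}
Here $x_{a_i\dots a_{i+1}}$ is the face on all vertices from $a_i$ to $a_{i+1}$, and
the signs are Koszul signs. The terms with $m=1$ and $m=n$ are $+[x]\otimes1$ and
$+1\otimes[y]$. For $x=y$ this is Baues's formula \cite{Ba}.

Call the edge $(i,i+1)$ of $(x,y)$ \emph{vertical} if $x\in\operatorname{Im}s_i$,
and \emph{horizontal} if $y\in\operatorname{Im}s_i$. Call a vertex \emph{forced} if
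it is $0$, $n$, or an end of a vertical edge.

\begin{lemma}\label{run}
If two forced vertices $j<k$ with $(j,k)\ne(0,n)$ are joined by a run of horizontal
edges, then $E(x,y)=0$.
\end{lemma}

\begin{proof}
Suppose that a term of \eqref{baues} has nonzero first factor. Each piece of $x$ is
then a single edge or is nondegenerate, so every forced vertex is one of the $a_i$.
It follows that $y_{a_0\dots a_m}$ is degenerate and of dimension at least $2$.
The second factor is therefore zero.
\end{proof}

\begin{proposition}\label{gauge}
The maps $(\gamma_x\otimes\gamma_y)\Delta$ form a cube system on $K\times L$, so
that $E$ is a twisting cochain. Moreover $E\nabla=q\si$ and $E\vp=0$.
\end{proposition}

\begin{proof}
Condition (1) is clear, and (2) holds because $\cc$ and $\oo$ are group-like. A
degenerate simplex of $K\times L$ has an edge that is both vertical and horizontal,
so (3) follows from Lemma \ref{run}. By Lemma \ref{univ}, $E$ is a twisting cochain.

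If $y$ is a degeneracy of the base point, only the term $[x]\otimes1$ of
\eqref{baues} survives. If $x$ is, only $1\otimes[y]$ survives. A shuffle of two
simplices of positive dimension is a staircase with both horizontal and vertical
steps, and Lemma \ref{run} applies to any maximal run of horizontal steps. This
proves that $E\nabla=q\si$.

The homotopy is defined in \cite{EM} by a recursion of the form $\vp_0=0$,
$\vp_n=\pm(\nabla f)'s_0\pm\vp_{n-1}'$, where a primed operator keeps the first
vertex and acts on the remaining ones. Describe each term of $\vp(x,y)$ by its list
of vertices in $\{0,\dots,n\}^2$. The recursion says that such a term is obtained by
prefixing $(0,0)$ to a term of $\nabla f(x,y)$ or of $\vp\partial_0(x,y)$. Every
term therefore has the form
$$(0,0),(1,1),\dots,(m,m),\ \text{followed by a staircase from $(m,r)$ to $(r,n)$},$$
with $m\le r\le n$. If $r=m$, the term is degenerate. If $r>m$, the edge from
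$(m,m)$ to $(m,r)$ is vertical and the staircase has a horizontal step. Lemma
\ref{run} then applies to a maximal run of horizontal steps in the staircase.
Hence $E\vp=0$.
\end{proof}

\section{The canonical Adams-Hilton model}

We can now prove the two parts of the theorem of Hess, Parent, Scott and Tonks.

\begin{theorem}\label{coass}
For every $1$-reduced simplicial set $K$, the Alexander-Whitney cobar diagonal
$\psi_K$ is a natural, counital and strictly coassociative map of chain algebras.
It is given by Baues's formula, $\psi_K[x]=E(x,x)$.
\end{theorem}

\begin{proof}
By Proposition \ref{gauge},
$$E=E(\nabla f-d\vp-\vp d)=q\si f-(E\cup E-dE)\vp=q\si f-(E\cup E)\vp .$$
Applying $q$ to \eqref{gm} shows that $qF$ solves the same equation, so $qF=E$.
Thus $\psi_K$ is the chain algebra map associated with the cube system
$(\gamma_x\otimes\gamma_x)\Delta$, that is,
\begin{equation}\label{psi}
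\psi_K\gamma_x=(\gamma_x\otimes\gamma_x)\Delta .
\end{equation}
The coalgebra $Q_n$ is coassociative and counital, and $\gamma_x$ takes its counit
to the augmentation. The coassociativity and counit identities for $\psi_K$
therefore hold on the images of the $\gamma_x$. These images generate $\Om C(K)$,
and the identities are equalities of algebra maps.
\end{proof}

\begin{theorem}\label{main}
Let $\chi_K$ be any natural coproduct making $\Om C(K)$ a chain Hopf algebra, for
example $\psi_K$. Then every natural chain algebra map
$\theta_K:\Om C(K)\to C(GK)$ is a DCSH map with respect to $\chi_K$, and the higher
homotopies can be chosen naturally.
\end{theorem}

\begin{proof}
Put $t_1=\si\theta$, and suppose that natural maps $t_1,\dots,t_{k-1}$ satisfying
\eqref{sh} have been found. Let $R_k$ be the right-hand side of the next equation.
Put $t=t_1+\dots+t_{k-1}$ and $\kappa=t\cup t-Dt$, as maps $A\to\Om B$. Since $\cup$
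is associative,
$$D\kappa=t\cup\kappa-\kappa\cup t .$$
The components of $\kappa$ of word length less than $k$ vanish, and its component
of length $k$ is $R_k$. In length $k$ the displayed identity therefore gives
$d_0R_k-R_kd=0$. After removing the $k$ desuspensions, $R_k$ is a natural cycle
$A_+\to B_+^{\otimes k}$ of degree $k-2$, and \eqref{sh} asks for a null-homotopy
of it.

For $k>2$, Proposition \ref{null} provides one. For $k=2$ we have
$$R_2=(\si\otimes\si)\bigl((\theta\otimes\theta)\overline\chi-\overline\Delta\theta\bigr).$$
The algebra maps $(\theta\otimes\theta)\chi$ and $\Delta\theta$ agree on $A_1$, since
in a connected coalgebra every element of degree $1$ is primitive. They consequently
agree on $W$. So $R_2$ vanishes on $W$, and Proposition \ref{null} applies again.
\end{proof}

\section{Finiteness of the strong homotopy}

When $K$ is $2$-reduced, $C_1(GK)=0$ and the sequence of Theorem \ref{main} is
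finite for reasons of degree. For other $K$ we make no claim of finiteness when
$\chi_K$ is arbitrary, and the proof in \cite{HPST} does not address the question.
For the canonical coproduct it holds in all cases.

\begin{theorem}\label{finite}
Give $\Om C(K)$ the coproduct $\psi_K$. Every natural chain algebra map
$\theta_K:\Om C(K)\to C(GK)$ is the linear part of a natural chain algebra map
$\Om\Om C(K)\to\Om C(GK)$.
\end{theorem}

We need two lemmas. The first is known \cite{F1}, and its proof below is the
construction of \cite{Hi,MRZ}, written out directly.

\begin{lemma}\label{strict}
There is a natural map of chain Hopf algebras $\theta^0:(\Om C(K),\psi_K)\to C(GK)$
with $\theta^0[x]=\bar x^{-1}$ for $x\in K_2$.
\end{lemma}

\begin{lemma}\label{two}
Every natural chain algebra map $\theta:\Om C(K)\to C(GK)$ is naturally chain
homotopic either to $\theta^0$ or to the algebra map that vanishes in positive
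degrees.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{finite}]
By the lemmas, $\theta=\theta'+Dh$ for a natural coalgebra map $\theta'$ and a natural
$h:A_+\to B_+$. Then $t'=\si\theta'$ is a twisting cochain $A\to\Om B$. In the algebra
$(\operatorname{Hom}(A,\Om B),\cup)$ the element $z=1+\si h$ is invertible, because
$A$ is connected and the geometric series is finite in each degree. Put
$$t=z^{-1}\cup t'\cup z-z^{-1}\cup Dz .$$
The operator $D-t\cup(-)$ is conjugate by $z$ to $D-t'\cup(-)$, so it has square zero.
In other words, $t$ is a twisting cochain. Its component of word length one is
$\si(\theta'+dh+hd)=\si\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strict}]
Write $\sigma(y)=\bar y^{-1}$, so that
$\partial_0\sigma(y)=\sigma(\partial_1y)\sigma(\partial_0y)^{-1}$. Record a vertex of
$\Delta[1]^{n-1}$ by the set consisting of $0$, $n$ and the positions marked $\cc$. A
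$k$-simplex is then a chain $S_0\supseteq\dots\supseteq S_k$ of such sets. For $a<n$,
let $a^j$ be the least element of $S_j$ greater than $a$. For $x\in K_n$ define
$$g_x(S_0,\dots,S_k)=\prod_{a\in S_0,\ a<n}\sigma(x_{a\,a^0a^1\dots a^k})\in(GK)_k,$$
with the factors in increasing order of $a$.

This commutes with the degeneracies, and with $\partial_j$ for $j>0$, factor by
factor. To treat $\partial_0$, let $b<b'$ be consecutive in $S_1$. For $b\le a<b'$ and
$j\ge1$ we have $a^j=b^j$. The zeroth faces of the factors with $b\le a<b'$ therefore
telescope to
$$\sigma(x_{b\,b^1\dots b^k})\,\sigma(x_{b'b^1\dots b^k})^{-1},$$
and the second factor is $1$ because $b'=b^1$. So $g_x:\Delta[1]^{n-1}\to GK$ is
simplicial.

We check that the coalgebra maps $\beta_x=(g_x)_\sharp\nabla:Q_n\to C(GK)$ form a cube
system. For $n=1$, $g_x$ is constant at $1$. On the face where $i$ lies in no $S_j$,
$g_x$ restricts to $g_{\partial_ix}$. On the face where $i$ lies in every $S_j$, it
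restricts to $g_{x_{0\dots i}}\cdot g_{x_{i\dots n}}$. This gives (1) and (2). Now let
$x=s_ix'$, and let $\eta:\{0,\dots,n\}\to\{0,\dots,n-1\}$ be the corresponding
surjection. The factors with $\eta(a)=\eta(a^0)$ are trivial, and the others are those
of $g_{x'}(\eta S_0,\dots,\eta S_k)$. Thus $g_x$ factors through $\Delta[1]^{n-2}$,
which has no normalized chains of degree $n-1$. This gives (3).

Lemma \ref{univ} yields a chain algebra map $\theta^0$ with $\theta^0\gamma_x=\beta_x$,
and it is comultiplicative by \eqref{psi}. For $x\in K_2$ we get
$\theta^0[x]=\sigma(x)\sigma(x_{122})=\bar x^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Put $t=\theta\si$ and $t^0=\theta^0\si$. Use the notation of the proof of Lemma
\ref{models} with $r=1$. The natural map $c:C_2\to H_1B$ induced by $t^0$ generates
$V^2\cong\Z$, so $t$ induces $\lambda c$ for some integer $\lambda$.

Put $u=t-\lambda t^0$, so that $Du=t\cup t-\lambda\,t^0\cup t^0$. By Lemma
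\ref{models}(1), $u=dw$ on $C_2$ for a natural $w$. Since $Du=0$ on $C_3$, the map
$v=u+wd$ sends $C_3$ to cycles. On $C_4$ we have $vd=Du-du$, which in homology gives
$$\bar vd=(\lambda^2-\lambda)\,c\cup c:C_4\longrightarrow H_2B .$$
But $H_2B(M^\bullet)=V^\bullet\otimes V^\bullet$, and $c\cup c$ is the
Alexander-Whitney product of a generator of $H^2(V^\bullet)$ with itself. By the
Eilenberg-Zilber theorem it generates $H^4(V^\bullet\otimes V^\bullet)\cong\Z$. Hence
$\lambda^2=\lambda$.

As $\theta$ and $\theta^0$ are multiplicative and $\lambda\in\{0,1\}$, the chain map
$\theta-\lambda\theta^0:A_+\to B_+$ sends $W$ to boundaries. It is naturally
null-homotopic by Proposition \ref{null} with $k=1$.
\end{proof}

\end{document}
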